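\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bi}{\boldsymbol{\iota}}
\newcommand{\nk}{\mathsf{k}}
\newcommand{\nl}{\mathsf{l}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Quantum stochastic equations with unbounded generators]
{On the General Form of Quantum Stochastic Evolution Equations with Unbounded Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generators of completely positive (CP) quantum stochastic cocycles are
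characterised on an arbitrary von Neumann algebra, for noise of any dimension,
with no assumption of norm continuity or differentiability. The coefficients of
the evolution equation are replaced by one unbounded operator, whose domain ties
the system to the noise by a boundary condition. This gives a bijection between
all strongly continuous contraction cocycles and the maximal passive operators.
Every CP cocycle that is locally bounded on the Fock scale is then shown to be
the unique solution of an equation of Belavkin's form in a suitable
representation of the algebra, and the admissible coefficients are determined.
An example shows that the representation cannot be prescribed.
\end{abstract}

\maketitle

\section{Quantum Stochastic Equations with Boundary Conditions}

Filtering theory describes a continuously observed quantum system by a linear
stochastic wave equation. In the calculus of Hudson and Parthasarathy \cite{HP},
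its diffusive and counting versions are both instances of
\begin{equation}\label{HP}
\dd V_t+KV_t\,\dd t+\sum_nK_nV_t\,\dd\Lambda_-^n
=\sum_{i,n}(L_n^i-\delta_n^i)V_t\,\dd\Lambda_i^n+\sum_iL^iV_t\,\dd\Lambda_i^+ .
\end{equation}
The maps $\phi_t(B)=V_t^\dagger BV_t$ form a CP cocycle, and one may ask whether
complete positivity alone dictates the form of the equation. Belavkin \cite{B96}
proved that it does in the bounded case. Suppose that a normalised CP cocycle on
a von Neumann algebra $\cB$ satisfies
$\dd\phi_t(B)=\phi_t(\gamma_\nu^\mu(B)-B\delta_\nu^\mu)\,\dd\Lambda_\mu^\nu$,
with finitely many noises and a bounded normal germ $\bg=(\gamma_\nu^\mu)$. Then
\begin{equation}\label{Bel}
\bg(B)=\bL^\dagger j(B)\bL-\bi(B)\bK-\bK^\dagger\bi(B),
\end{equation}
where $j$ is a representation, $\bi(B)=B\oplus0$, and $\bK=(K,K_1,\dots,K_d)$
and $\bL$ are rows of bounded operators. Conversely, such a germ generates a CP
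cocycle.

This stochastic form of the Christensen--Evans theorem \cite{CE} was also found
by Lindsay and Parthasarathy \cite{LP}. Lindsay and Wills extended it to
infinite-dimensional noise \cite{LW00}, and to quasicontractive cocycles on
$C^*$-algebras with norm-continuous expectation semigroup \cite{LW21}. Unbounded
coefficients with a common dense domain are treated in \cite{B97,F,LW07,LW21}.
General contractive cocycles have been characterised by matrix inequalities for
their associated semigroups \cite{LW07,LW14}. For operator cocycles with
holomorphic expectation semigroup, Lindsay and Sinha obtained a complete
infinitesimal description, reviewed in \cite{L}. We know of no such description
under strong continuity alone. One obstacle is Journ\'e's example \cite{J} of a
strongly continuous cocycle which satisfies no equation \eqref{HP}, because its
coefficients have no common dense domain.

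A simple model shows how to avoid this obstacle. Let $\cH=L^2(0,1)$, let the
noise be one-dimensional, and fix a unit vector $a\in\cH$. On the pairs
$(x,u)\in H^1(0,1)\oplus\cH$ satisfying the boundary condition
$x(0)=\la a,u\ra$, put
\[
\bK(x,u)=x',\qquad \bL(x,u)=u+\bigl(x(1)-x(0)\bigr)a .
\]
A quantum is absorbed at one end of the interval and emitted at the other, and
\[
\|\bL(x,u)\|^2=\|u\|^2+2\re\la x,\bK(x,u)\ra .
\]
In a coherent field of amplitude $c$ one has $u=cx$, so the boundary condition
becomes $x(0)=c\la a,x\ra$. The vectors satisfying it for two different values
of $c$ are orthogonal to $a$. Thus the rows $\bK$ and $\bL$ cannot be split into
entries with a common dense domain, although each row is a well-defined
operator. In linear system theory such pairs are called scattering passive
system nodes \cite{S}.

In Section 2 we prove that these pairs are exactly the generators of strongly
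continuous contraction cocycles. In Section 3 we implement an arbitrary CP
cocycle by operators in a new representation of $\cB$. Section 4 contains the
main result, Theorem \ref{main}: the form \eqref{Bel} is necessary and
sufficient without boundedness of the generator, without a presupposed
differential equation, and without restriction on the noise. The price is that
the representation depends on the cocycle, and that $\bK$ satisfies a Leibniz
rule over the commutant instead of commuting with it. For bounded germs,
\cite{B96} gives more, namely bounded coefficients in the given representation.
We show that in general \eqref{Bel} fails in the given representation, even if
the vacuum semigroup has Lindblad form, but that it survives there in the sense
of approximation.

\section{The Generators of Contraction Cocycles}

Hilbert spaces are complex and of arbitrary dimension, with scalar products
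linear in the second argument. Let $\cF_t(\nk)$ be the symmetric Fock space over
$L^2([0,t);\nk)$, with vacuum $\Omega$, number operator $N$ and exponential
vectors $e(f)$, so that $\la e(g),e(f)\ra=\exp\int_0^t\la g,f\ra$. The letters
$f,g$ denote right-continuous step functions, restricted to $[0,t)$ when
necessary, and $f^s=f(\,\cdot+s)$. We identify $\cF_{s+t}$ with
$\cF_s\otimes\cF_t$. If $\chi_t$ is the indicator of $[0,t)$ and $c\in\nk$, then
\begin{equation}\label{exp}
e(c\chi_t)=\Omega+c\chi_t+r_t(c),\qquad r_t(c)\perp\Omega,\qquad \|r_t(c)\|=O(t)
\quad(t\to0).
\end{equation}
Put $\hat\nk=\mathbb C\oplus\nk$. We write vectors of $\cH\otimes\hat\nk$ as
$\eta=(x,u)$, with $x\in\cH$ and $u\in\cH\otimes\nk$, and set
$x\hat c=(x,x\otimes c)$. The adjoint of $x\mapsto x\otimes b$ is denoted by
$\la b|$.

We use the basic theory of $C_0$-semigroups \cite{EN}. In particular, weak
continuity at $0$ implies strong continuity, the weak generator equals the
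generator, and a dense invariant subspace of its domain is a core. We also need
the following product formula \cite[Theorem 1.6.5]{EK}, rescaled by
$e^{-\beta t}$.

\smallskip
(P) \emph{Let $\|F_\tau\|\le e^{\beta\tau}$ and $\|e^{tG}\|\le e^{\beta t}$.
Suppose that for each $x\in\Dom G$ there are $x_\tau\to x$ with
$\tau^{-1}(F_\tau x_\tau-x_\tau)\to Gx$ as $\tau\to0$. Then
$F_\tau^n\to e^{tG}$ strongly as $\tau\to0$ and $n\tau\to t$.}
\smallskip

A \emph{contraction cocycle}, with input noise $\nk$ and output noise $\nl$, is
a family of contractions $V_t:\cH\otimes\cF_t(\nk)\to\cH\otimes\cF_t(\nl)$ whose
matrix elements $V_t(g,f)\in\cB(\cH)$ between $e(g)$ and $e(f)$ satisfy
\[
V_0=I,\qquad V_{s+t}(g,f)=V_t(g^s,f^s)V_s(g,f).
\]
Thus $V_t(g,f)$ is a time-ordered product of the semigroups
$Q_t^{b,c}=V_t(b\chi_t,c\chi_t)$. We call $V$ \emph{continuous} if
$Q_t^{0,0}\to I$ weakly as $t\to0$. This is equivalent to strong continuity of
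$V$ \cite{LW07}, and by \eqref{exp} it makes every $Q^{b,c}$ a $C_0$-semigroup.

Let $\bK:\cD\to\cH$ and $\bL:\cD\to\cH\otimes\nl$ be linear operators on a
subspace $\cD\subseteq\cH\otimes\hat\nk$. The pair is \emph{passive} if
\begin{equation}\label{pass}
\|\bL\eta\|^2\le\|u\|^2+2\re\la x,\bK\eta\ra,\qquad\eta=(x,u)\in\cD.
\end{equation}
It is \emph{maximal} if, in addition, $\eta\mapsto(x+\bK\eta,u)$ maps $\cD$ onto
$\cH\otimes\hat\nk$. On $\cD_c=\{x:x\hat c\in\cD\}$ define
\begin{equation}\label{G}
K(c)x=\bK(x\hat c),\qquad L(c)x=\bL(x\hat c),\qquad G_{b,c}=\la b|L(c)-K(c).
\end{equation}
For bounded coefficients, \eqref{HP} says precisely that $G_{b,c}$ generates
$Q^{b,c}$ for all $b,c$. We take this as its meaning in general.

\begin{theorem}\label{gen}
The following sets are in bijective correspondence:
\begin{enumerate}
\item[(i)] the continuous contraction cocycles $V$;
\item[(ii)] the maximal passive pairs $(\bK,\bL)$;
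\item[(iii)] the contractions $T:\cH\otimes\hat\nk\to\cH\otimes\hat\nl$ whose
compression $T_0$ to $\cH$ does not have the eigenvalue $-1$.
\end{enumerate}
The generator of $Q^{b,c}$ is $G_{b,c}$, with domain exactly $\cD_c$, and
\begin{equation}\label{cay}
T\Bigl(\frac{x+\bK\eta}{\sqrt2},\,u\Bigr)=\Bigl(\frac{x-\bK\eta}{\sqrt2},\,\bL\eta\Bigr).
\end{equation}
The pair $(\bK,\bL)$ is closed, and the vectors $x\hat c$ with $x\in\cD_c$,
$c\in\nk$, span a core for it.
\end{theorem}

The correspondence between (ii) and (iii) is the Cayley transform of system
theory \cite{S}. The construction of $L(c)$ from a cocycle by a weak limit
follows \cite{J,LW07}. The new assertions are that these operators fit together
into a maximal pair, and that every maximal pair generates a cocycle.

\begin{proof}
\emph{The Cayley transform.} Inequality \eqref{pass} says that \eqref{cay}
defines a contraction, and maximality says that it is everywhere defined. If
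$T_0z=-z$, the vector $\eta$ corresponding to $(z,0)$ is zero, so $z=0$.
Conversely, let $T$ be as in (iii). For $T(z,u)=(z',y)$ put
\[
\eta=\bigl((z+z')/\sqrt2,\,u\bigr),\qquad\bK\eta=(z-z')/\sqrt2,\qquad\bL\eta=y .
\]
If $\eta=0$ then $u=0$ and $z+T_0z=0$, so $z,z',y$ vanish. Hence this defines a
pair, which is maximal passive. Its graph is the image of the graph of $T$ under
a bounded invertible map. It is therefore closed, and a subspace of $\cD$ is a
core exactly when its image under $\eta\mapsto(x+\bK\eta,u)$ is dense.

\emph{From a pair to a cocycle.} The operator $K(0)$ is accretive and $I+K(0)$
is onto, so $I+\tau K(0)$ is onto for every $\tau>0$. Every $u$ occurs as the
second component of a vector in $\cD$. Consequently
\begin{equation}\label{euler}
\Theta_\tau(x+\tau\bK\eta,\sqrt\tau\,u)=(x,\sqrt\tau\,\bL\eta)
\end{equation}
defines $\Theta_\tau$ on all of $\cH\otimes\hat\nk$. It is a contraction by
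\eqref{pass}.

Fix $b,c$ and put $\beta=(\|b\|^2+\|c\|^2)/2$. For $x\in\cD_c$,
\[
2\re\la x,G_{b,c}x\ra\le2\|b\|\,\|x\|\,\|L(c)x\|+\|c\|^2\|x\|^2-\|L(c)x\|^2\le2\beta\|x\|^2 .
\]
Let $\sqrt\tau\max(\|b\|,\|c\|)<1$ and $w\in\cH$. By the contraction principle,
\[
(x,v)=\Theta_\tau\bigl(w+\sqrt\tau\,\la b|v,\ \sqrt\tau\,x\otimes c\bigr)
\]
has a solution $(x,v)$. By \eqref{euler} this means that $x\in\cD_c$,
$v=\sqrt\tau L(c)x$ and $x-\tau G_{b,c}x=w$. The Lumer--Phillips theorem, in
which density of the domain is automatic for Hilbert spaces, shows that
$G_{b,c}$ generates a $C_0$-semigroup bounded by $e^{\beta t}$. Define
$V_t(g,f)$ as the time-ordered product of these semigroups.

Let $F_\tau^{b,c}\in\cB(\cH)$ be the matrix element of $\Theta_\tau$ between
$1\oplus\sqrt\tau b$ and $1\oplus\sqrt\tau c$. Its norm is at most
$e^{\beta\tau}$. For $x\in\cD_c$ and $x_\tau=x+\tau K(c)x$, \eqref{euler} gives
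\[
F_\tau^{b,c}x_\tau=x+\tau\la b|L(c)x+O(\tau^{3/2})=x_\tau+\tau G_{b,c}x+O(\tau^{3/2}),
\]
so (P) applies. Now take $\tau=t/n$, and let $n$ copies of $\Theta_\tau$ act
successively on $\cH$ and the factors of $\hat\nk^{\otimes n}$. The product is a
contraction. Its matrix element between the vectors $e_\tau(g)$ and
\[
e_\tau(f)=\bigotimes_{m=0}^{n-1}\bigl(1\oplus\sqrt\tau f(m\tau)\bigr)
\]
is an ordered product of operators $F_\tau^{b,c}$, and converges strongly to
$V_t(g,f)$. Scalar products of the vectors $e_\tau(f)$ converge to those of the
$e(f)$. Hence
\[
\Bigl|\sum_{i,k}\la y_k,V_t(g_k,f_i)x_i\ra\Bigr|
\le\Bigl\|\sum_ky_k\otimes e(g_k)\Bigr\|\,\Bigl\|\sum_ix_i\otimes e(f_i)\Bigr\|,
\]
and $V$ is a continuous contraction cocycle.

Let $\cD^0$ be the span of the $x\hat c$, $x\in\cD_c$. Its image under
$\eta\mapsto(x+\bK\eta,u)$ contains $\cH\oplus0$. The second components are
dense, because each $\cD_c$ is dense. So $\cD^0$ is a core. The generators
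$G_{b,c}$ determine the pair on $\cD^0$, and therefore $V$ determines the pair.

\emph{From a cocycle to a pair.} Let $V$ be a continuous contraction cocycle,
and let $H_{b,c}$ be the generator of $Q^{b,c}$. For either noise space let
$J_\tau$ be the isometry
$\alpha\oplus c\mapsto\alpha\Omega+\tau^{-1/2}c\chi_\tau$. Define bounded
operators $\bK^\tau,\bL^\tau$ by
\[
J_\tau^\dagger V_\tau J_\tau(x,\sqrt\tau\,u)=(x-\tau\bK^\tau\eta,\sqrt\tau\,\bL^\tau\eta).
\]
They satisfy \eqref{pass}, since $J_\tau^\dagger V_\tau J_\tau$ is a
contraction. Both $V_\tau(x\otimes\Omega)$ and $V_\tau^\dagger(x\otimes\Omega)$
differ from $x\otimes\Omega$ by a vector of squared norm at most
$2\re\la x,(I-Q_\tau^{0,0})x\ra$, which tends to $0$. By \eqref{exp}, therefore,
\[
\la y\otimes r_\tau(b),V_\tau(x\otimes e(c\chi_\tau))\ra=o(\tau),\qquad
\la y\otimes(\Omega+b\chi_\tau),V_\tau(x\otimes r_\tau(c))\ra=o(\tau).
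\]
It follows that, for all $x,y,b,c$,
\begin{equation}\label{diff}
\la y\otimes b,\bL^\tau(x\hat c)\ra-\la y,\bK^\tau(x\hat c)\ra
=\tau^{-1}\la y,(Q_\tau^{b,c}-I)x\ra+o(1).
\end{equation}

Let $x\in\Dom H_{0,c}$. Taking $b=0$ shows that $\bK^\tau(x\hat c)\to-H_{0,c}x$
weakly. Then $\bL^\tau(x\hat c)$ is bounded, by \eqref{pass}. By \eqref{diff}
its scalar products with $y\otimes b$ converge whenever
$y\in\Dom H_{b,c}^\dagger$. These vectors are total, so $\bL^\tau(x\hat c)$
converges weakly. The weak limits $\bK,\bL$ are linear on the span of all such
$x\hat c$, and they satisfy \eqref{pass}. In the limit, \eqref{diff} reads
\[
\la H_{b,c}^\dagger y,x\ra=\la y,\la b|\bL(x\hat c)-\bK(x\hat c)\ra .
\]
Thus $x\in\Dom H_{b,c}$ and $H_{b,c}x=\la b|\bL(x\hat c)-\bK(x\hat c)$.

As above, the range of $\eta\mapsto(x+\bK\eta,u)$ contains $\cH\oplus0$ and is
dense. So \eqref{cay} extends to an everywhere defined contraction $T$. The
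identity $(I+T_0)(I-H_{0,0})x=2x$ shows that $I+T_0$ is injective. The maximal
pair belonging to $T$ has $G_{0,c}\supseteq H_{0,c}$. Both operators are
generators, so they coincide and $\cD_c=\Dom H_{0,c}$. Then
$G_{b,c}\subseteq H_{b,c}$, and these coincide for the same reason. Hence the
pair generates $V$.
\end{proof}

\section{A Dilation Theorem for Completely Positive Cocycles}

Let $\cB\subseteq\cB(\cH)$ be a von Neumann algebra. A family of linear maps
$\Pi_{\alpha,\alpha'}:\cB\to\cB$ is a \emph{CP kernel} if all finite matrices
$[\Pi_{\alpha_i,\alpha_k}(B_i^\dagger B_k)]$ are positive \cite{BBLS}. Such a
kernel maps positive matrices entrywise to positive matrices. Hence a
composition of CP kernels, indexed by pairs, is a CP kernel.

A \emph{CP cocycle} is a family of normal maps $\phi_t^{g,f}:\cB\to\cB$ which is
a CP kernel in $(g,f)$ for each $t$ and satisfies
\[
\phi_0=\mathrm{id},\qquad
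\phi_{s+t}^{g,f}=\phi_s^{g,f}\circ\phi_t^{g^s,f^s},\qquad
\phi_t^{0,0}(B)\to B\ \text{ weakly* as }t\to0 .
\]
These are the matrix elements, between $e(g)$ and $e(f)$, of forms $\phi_t(B)$
which need not be bounded. Constant functions give semigroups $P_t^{b,c}$, and
these determine $\phi$. The cocycle is \emph{sub-filtering} if
$P_t^{0,0}(I)\le I$ for all $t$, and \emph{filtering} if equality holds. These
are the normalisations of \cite{B96}, because $\phi_s(P_t^{0,0}(I))$ is the
vacuum conditional expectation of $\phi_{s+t}(I)$ at time $s$.

For $M\ge1$, $\omega\ge0$ and $q>0$, we say that $\phi$ has \emph{type}
$(M,\omega,q)$ if $\phi_t(I)\le M^2e^{\omega t}q^N$, that is, if
\begin{equation}\label{type}
\bigl[\phi_t^{f_i,f_k}(I)\bigr]\le M^2\Bigl[\exp\int_0^t\bigl(\omega+q\la f_i,f_k\ra\bigr)\,I\Bigr]
\end{equation}
for all $t$ and all finite families $f_i$. By iteration, any local bound
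$\phi_t(I)\le Cq^N$ for $t\le1$ gives a type. Contractive cocycles have type
$(1,0,1)$, and quasicontractive ones have type $(1,\omega,1)$.

Every CP cocycle with a bounded germ has a type with $M=1$. Indeed, choose
$\omega,q$ with $\bg(I)\le\omega\oplus q$. Then the matrix
\[
\Bigl[\phi_s^{f_i,f_k}(I)\exp\int_s^t\bigl(\omega+q\la f_i,f_k\ra\bigr)\Bigr]
\]
has a negative semidefinite derivative in $s$, by complete positivity and the
Schur product theorem. Some restriction of this kind is unavoidable. For
$\cB=\nk=\mathbb C$, the filtering CP cocycle
$\phi_t^{g,f}=\exp\int_0^t\bar g^2f^2$ satisfies no quantum stochastic equation.

The rescaling
\begin{equation}\label{scale}
\phi_t^{g,f}\longmapsto e^{-\omega t}\phi_t^{g/\sqrt q,\,f/\sqrt q}
\end{equation}
produces a cocycle of type $(M,0,1)$, whose forms are operators of norm at most
$M^2\|B\|$. By \eqref{exp}, $\|P_t^{b,c}-P_t^{0,0}\|\to0$ as $t\to0$. So every
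$P^{b,c}$ is the dual of a $C_0$-semigroup on $\cB_*$.

An \emph{E-semigroup} is a pointwise weak*-continuous semigroup of normal
$\dagger$-endomorphisms, not necessarily unital. Given semigroups $W^c$,
$c\in\nk$, we write $W_t(f)$ for their time-ordered product along $f$, with
later times on the left.

\begin{theorem}\label{dil}
Let $\phi$ be a CP cocycle of type $(M,\omega,q)$. There exist a faithful normal
unital representation $\pi$ of $\cB$ on a Hilbert space $\cK$, $C_0$-semigroups
$W^c$ on $\cK$, and an E-semigroup $\theta$ on $\pi(\cB)'$, such that
\begin{equation}\label{impl}
W_t(g)^\dagger\pi(B)W_t(f)=\pi\bigl(\phi_t^{g,f}(B)\bigr),\qquad
\theta_t(Y)W_t(f)=W_t(f)Y .
\end{equation}
\end{theorem}

The construction adapts the product systems of Bhat and Skeide \cite{BS} and the
commutant method of Muhly and Solel \cite{MS}. For $\nk=0$ the statement belongs
in substance to their theory. We integrate over the length of a path in order to
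obtain strong continuity.

\begin{proof}
By \eqref{scale} we may assume that $\omega=0$ and $q=1$.

A \emph{path} $p=(f,X)$ of length $|p|=t$ consists of a step function $f$ on
$[0,t)$ and a map $X:[0,t]\to\cB$ which equals $I$ outside a finite set. Its
\emph{break points} are $0$, $t$, the points of that set, and the jumps of $f$.
Paths of length zero are elements of $\cB$, and $o_t=(0,I)$ is the empty path of
length $t$. The product $wp$ is $p$ followed by $w$, with the operator
$X_w(0)X_p(|p|)$ at the junction.

For paths $p=(f,X)$ and $p'=(f',X')$ of equal length, choose $s_0<\dots<s_n$
containing the break points of both. Put $A_m(B)=X(s_m)^\dagger BX'(s_m)$ and
\[
\Pi_{p,p'}=A_0\circ P_{s_1-s_0}^{f(s_0),f'(s_0)}\circ A_1\circ\dots\circ
P_{s_n-s_{n-1}}^{f(s_{n-1}),f'(s_{n-1})}\circ A_n .
\]
This is independent of the partition and is a CP kernel on the paths of a given
length. Moreover $\Pi_{wp,w'p'}=\Pi_{p,p'}\circ\Pi_{w,w'}$ when $|p|=|p'|$ and
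$|w|=|w'|$.

For $t\ge|p|$ put $p_t=p\,o_{t-|p|}$. Consider triples $\sigma=(p,h,\xi)$, where
$\xi\in\cH$ and $h$ is a continuous function on $\mathbb R$ with compact support
in $(0,\infty)$. Define
\[
\kappa(\sigma,B,\sigma')=\int\overline{h(t-|p|)}\,h'(t-|p'|)\,
\la\xi,\Pi_{p_t,p'_t}(B)\xi'\ra\,\dd t .
\]
For $t\ge m=\max(|p|,|p'|)$ we have
$\Pi_{p_t,p'_t}=P_{t-m}^{0,0}\circ\Pi_{p_m,p'_m}$. The integrand is thus a
norm-continuous family of normal functionals of $B$, and $\kappa$ is normal in
$B$. Also $[\kappa(\sigma_i,B_i^\dagger B_k,\sigma_k)]\ge0$, since this holds
under the integral.

The Kolmogorov--Stinespring construction gives a normal unital representation
$\pi$ and vectors $[\sigma]$ with
$\kappa(\sigma,B,\sigma')=\la[\sigma],\pi(B)[\sigma']\ra$. Write
$w\sigma=(wp,h,\xi)$. Then $\pi(B)[\sigma]=[B\sigma]$, so we may take the
$[\sigma]$ to be total in $\cK$. If $\pi(B)=0$, then
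\[
\int|h(t)|^2\la\xi,P_t^{0,0}(B^\dagger B)\xi\ra\,\dd t=0
\]
for all $h$ and $\xi$. Continuity at $t=0$ gives $B=0$, so $\pi$ is faithful.

If $|w|=|w'|=s$, the substitution $t\mapsto t+s$ gives
$\kappa(w\sigma,B,w'\sigma')=\kappa(\sigma,\Pi_{w,w'}(B),\sigma')$. Hence
$W(w)[\sigma]=[w\sigma]$ defines bounded operators, with $W(B)=\pi(B)$ and
\begin{equation}\label{word}
W(wp)=W(w)W(p),\qquad W(w)^\dagger\pi(B)W(w')=\pi\bigl(\Pi_{w,w'}(B)\bigr).
\end{equation}
Taking $w=(f,I)$ defines $W_t(f)$ and proves the first identity in \eqref{impl}.
By \eqref{type}, $x\otimes e(f)\mapsto W_t(f)x$ extends to an operator
$W_t:\cK\otimes\cF_t\to\cK$ of norm at most $M$. In particular
$\|W_t^c-W_t^0\|\to0$ as $t\to0$.

To prove strong continuity of all $W^c$, it now suffices to show that
\[
\kappa(\sigma,I,o_s\sigma')\to\kappa(\sigma,I,\sigma')\qquad(s\to0).
\]
Fix $t>\max(|p|,|p'|)$. In the path $o_sp'_{t-s}$, the part $p'$ of $p'_t$ is
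moved earlier by $s$. For small $s>0$, the order of its break points relative to
those of $p_t$ is independent of $s$. So $\Pi_{p_t,o_sp'_{t-s}}$ is a
composition of a fixed finite list of left multiplications, right
multiplications and maps $P_r^{b,c}$. Only the lengths $r$ vary, and they vary
continuously up to $s=0$. The predual semigroups are strongly continuous, and
left multiplications commute with right ones. Therefore
$\Pi_{p_t,o_sp'_{t-s}}(I)\to\Pi_{p_t,p'_t}(I)$ weakly*. These operators are
bounded uniformly for bounded $t$, so dominated convergence completes this step.

Finally, let $\cK_s$ be the closed span of the vectors $W(w)x$ with $|w|=s$ and
$x\in\cK$. It is invariant under $\pi(\cB)$. For $Y\in\pi(\cB)'$ put
\[
\theta_s(Y)W(w)x=W(w)Yx,\qquad\theta_s(Y)=0\ \text{ on }\cK_s^\perp .
\]
By \eqref{word}, the Gram matrices $[W(w_i)^\dagger W(w_k)]$ have entries in
$\pi(\cB)$ and so commute with $Y$. It follows that $\theta_s(Y)$ is well
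defined, has norm at most $\|Y\|$, and has adjoint $\theta_s(Y^\dagger)$. The
map $\theta_s$ is multiplicative. It is normal, because its matrix elements on a
total set are normal. Its values commute with $\pi(\cB)$, because
$\pi(B)W(w)=W(Bw)$.

Every path of length $s+t$ is a product of paths of lengths $s$ and $t$. Hence
$\theta_s\theta_t(Y)$ and $\theta_{s+t}(Y)$ agree on $\cK_{s+t}$, and
$\theta_s\theta_t(I)$ is the projection onto $\cK_{s+t}$. This gives the
semigroup law. The identity $\theta_s(Y)W_s^0=W_s^0Y$ shows that
$\theta_s(Y)\to Y$ strongly as $s\to0$.
\end{proof}

The second identity in \eqref{impl} has an infinitesimal form. Let $\theta$ be
an E-semigroup on a von Neumann algebra acting on $\cK$, and let $\delta$ be its
weak*-generator. The domain of $\delta$ is weak*-dense, and is invariant under
$\theta$ and $\dagger$.

\begin{lemma}\label{leib}
Let $Q_t=e^{-tA}$ be a $C_0$-semigroup on $\cK$. Then $\theta_t(Y)Q_t=Q_tY$ for
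all $t$ and $Y$ if and only if every $Y\in\Dom\delta$ preserves $\Dom A$ and
satisfies $AY=YA-\delta(Y)$ there.
\end{lemma}

\begin{proof}
Let $x\in\Dom A$ and $Y\in\Dom\delta$. If the intertwining relation holds, then
\[
t^{-1}(Q_t-I)Yx=\theta_t(Y)\,t^{-1}(Q_t-I)x+t^{-1}(\theta_t(Y)-Y)x
\]
tends weakly to $-YAx+\delta(Y)x$, as required.

Conversely, the stated rule shows that $z(s)=\theta_s(Y)Q_sx$ lies in $\Dom A$
and has weak derivative $-Az(s)$. So $\la Q_{t-s}^\dagger y,z(s)\ra$ is constant
in $s$ for $y\in\Dom A^\dagger$, and $z(t)=Q_tYx$. Normality of $\theta_t$
extends the identity to all $Y$.
\end{proof}

\section{The Structure of the Unbounded Filtering Generators}

Let $\cB$ act faithfully, normally and unitally on a space $\cK$, and let
$\bK,\bL$ be defined on $\cD\subseteq\cK\otimes\hat\nk$. We take
$j(B)=B\otimes I$, since every normal representation is contained in one of this
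kind. We read \eqref{Bel} as the following form in $\eta=(x,u)$ and
$\eta'=(x',u')$:
\begin{equation}\label{germ}
\la\eta|\bg(B)|\eta'\ra=\la\bL\eta,(B\otimes I)\bL\eta'\ra
-\la x,B\bK\eta'\ra-\la\bK\eta,Bx'\ra .
\end{equation}
A \emph{solution} with this germ is a cocycle whose semigroups $P^{b,c}$ are
normal and weak*-continuous and satisfy
\begin{equation}\label{eq}
\frac{\dd}{\dd t}\la x,P_t^{b,c}(B)y\ra
=\la x\hat b|\bg\bigl(P_t^{b,c}(B)\bigr)|y\hat c\ra,
\qquad x\in\cD_b,\ y\in\cD_c,\ B\in\cB .
\end{equation}
For bounded $\bg$ this is equivalent to the quantum stochastic equation of
Section 1, since both say that $P^{b,c}$ is generated by the matrix element of
$\bg$ between $1\oplus b$ and $1\oplus c$.

Suppose that each $-K(c)$ generates a $C_0$-semigroup $W^c$, and that $L(c)$ is
$K(c)$-bounded. Then \eqref{eq} is equivalent to
\begin{equation}\label{int}
\begin{split}
\la x,P_t^{b,c}(B)y\ra={}&\la W_t^bx,BW_t^cy\ra\\
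&+\int_0^t\la L(b)W_s^bx,\bigl(P_{t-s}^{b,c}(B)\otimes I\bigr)L(c)W_s^cy\ra\,\dd s .
\end{split}
\end{equation}
To obtain \eqref{int}, differentiate $s\mapsto\la W_s^bx,P_{t-s}^{b,c}(B)W_s^cy\ra$.
To recover \eqref{eq}, differentiate \eqref{int} at $t=0$ and replace $B$ by
$P_t^{b,c}(B)$. This gives the right derivative, which is continuous in $t$.

We call $\bK$ \emph{covariant} if there is an E-semigroup $\theta$ on $\cB'$,
with generator $\delta$, such that $(Y\otimes I)\cD\subseteq\cD$ and
\begin{equation}\label{cov}
\bK(Y\otimes I)\eta=Y\bK\eta-\delta(Y)x,\qquad Y\in\Dom\delta,\ \eta=(x,u)\in\cD .
\end{equation}
A bounded row with entries in $\cB$ is covariant with $\delta=0$.

We call $\bK$ \emph{stable of type} $(M,\omega,q)$ if the following conditions
of Hille--Yosida kind hold. Each $K(c)$ is densely defined, and
$R(c)=\lambda(\lambda+K(c))^{-1}$ exists in $\cB(\cK)$ for
$\lambda>\omega+q\|c\|^2$. Moreover,
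\begin{equation}\label{HY}
\Bigl\|\sum_iR(c_{in})\cdots R(c_{i1})x_i\Bigr\|^2\le M^2\sum_{i,k}\la x_i,x_k\ra
\prod_{m=1}^n\frac{\lambda}{\lambda-\omega-q\la c_{im},c_{km}\ra}
\end{equation}
for all finite families $x_i$, $c_{im}$ and all
$\lambda>\omega+q\max\|c_{im}\|^2$.

\begin{theorem}\label{main}
Let $\cB$ be any von Neumann algebra and $\nk$ any Hilbert space.
\begin{enumerate}
\item[(i)] Let $\phi$ be a CP cocycle of type $(M,\omega,q)$. In some faithful
normal representation of $\cB$ there is a covariant operator $\bK$, stable of
the same type, such that $\phi$ solves \eqref{eq} with $\bL=0$, that is, with
\[
\bg(B)=-\bi(B)\bK-\bK^\dagger\bi(B).
\]
\item[(ii)] Conversely, for every covariant stable $\bK$ this equation has
exactly one solution, and the solution is a CP cocycle of the same type. An
element $B$ is in the domain of the weak*-generator of $P^{b,c}$ exactly when
the form $\la x\hat b|\bg(B)|y\hat c\ra$ on $\cD_b\times\cD_c$ is given by an
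element of $\cB$. The generator maps $B$ to that element.
\item[(iii)] For $M=1$, both statements hold with stability replaced by the
inequality
\[
2\re\la x,\bK\eta\ra+\omega\|x\|^2+q\|u\|^2\ge0,\qquad\eta=(x,u)\in\cD,
\]
together with surjectivity of $\eta\mapsto((1+\omega/2)x+\bK\eta,\,u)$.
\item[(iv)] The solution is sub-filtering if and only if $\re\la x,K(0)x\ra\ge0$
on $\cD_0$. It is filtering if and only if this expression vanishes identically.
\end{enumerate}
\end{theorem}

Part (iii) covers all quasicontractive cocycles and all cocycles with a bounded
germ. No jump term is needed in (i), because its effect is carried by the
representation and by the domain of $\bK$.

\begin{proof}
We first show that $\bK$ is stable exactly when the $-K(c)$ generate
$C_0$-semigroups $W^c$ satisfying
\begin{equation}\label{bound}
\Bigl\|\sum_iW_t(f_i)x_i\Bigr\|^2\le M^2\sum_{i,k}\la x_i,x_k\ra
\exp\int_0^t\bigl(\omega+q\la f_i,f_k\ra\bigr).
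\end{equation}
Assume \eqref{bound}. Let $t_1,\dots,t_n$ be independent exponential random
variables of mean $1/\lambda$. The vector on the left of \eqref{HY} is the
expectation of $\sum_iW_{t_n}^{c_{in}}\cdots W_{t_1}^{c_{i1}}x_i$. Jensen's
inequality and \eqref{bound} give \eqref{HY}.

Conversely, \eqref{HY} with one summand gives
$\|R(c)^n\|\le M\bigl(\lambda/(\lambda-\omega-q\|c\|^2)\bigr)^n$. So $-K(c)$ is
a generator by the Hille--Yosida theorem. Take $\lambda=n/t$ and
$c_{im}=f_i((m-1)/\lambda)$, and let $n\to\infty$. Euler's formula
$R(c)^k\to W_s^c$, valid as $k/\lambda\to s$, turns \eqref{HY} into
\eqref{bound}.

(i) Take $\pi$, $W$ and $\theta$ from Theorem \ref{dil}, and identify $\cB$ with
$\pi(\cB)$. Then \eqref{bound} holds by \eqref{type}. We must assemble the
generators of all the $W^c$ into one linear operator. The rescaling
\eqref{scale} replaces $\bK(x,u)$ by $\bK(x,u/\sqrt q)+\omega x/2$ and preserves
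covariance. We may therefore assume that $\omega=0$ and $q=1$, so that
$W_t:\cK\otimes\cF_t\to\cK$ has norm at most $M$.

We claim that, if $v_\tau\in\cF_\tau$, $v_\tau\perp\Omega$ and
$\|v_\tau\|\le C$, then
\begin{equation}\label{null}
W_\tau(x\otimes v_\tau)\to0\quad\text{weakly as }\tau\to0 .
\end{equation}
Fix $n$, and let
$v_\tau^m=\Omega^{\otimes(m-1)}\otimes v_\tau\otimes\Omega^{\otimes(n-m)}\in\cF_{n\tau}$
for $m=1,\dots,n$. These vectors are orthogonal. Strong continuity of $W^0$ and
of its adjoint gives
\begin{align*}
\la y,W_{n\tau}(x\otimes v_\tau^m)\ra
&=\la y,W_{(n-m)\tau}^0W_\tau(W_{(m-1)\tau}^0x\otimes v_\tau)\ra\\
&=\la y,W_\tau(x\otimes v_\tau)\ra+o(1).
\end{align*}
Summing over $m$, we obtain
\[
n\limsup_{\tau\to0}|\la y,W_\tau(x\otimes v_\tau)\ra|\le MC\sqrt n\,\|x\|\,\|y\| .
\]
Since $n$ is arbitrary, \eqref{null} follows.

Now put
$\bK^\tau(x,u)=\tau^{-1}\bigl(x-W_\tau(x\otimes\Omega+u\otimes\chi_\tau)\bigr)$.
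By \eqref{exp} and \eqref{null},
\[
\bK^\tau(x\hat c)-\tau^{-1}(x-W_\tau^cx)\to0\quad\text{weakly}.
\]
So $\bK^\tau(x\hat c)$ converges weakly exactly when $x$ is in the domain of the
generator of $W^c$. Let $\cD$ be the span of all such $x\hat c$, and let $\bK$
be the weak limit of $\bK^\tau$ on $\cD$. Then $\bK$ is linear, and $-K(c)$ is
exactly the generator of $W^c$. Hence $\bK$ is stable. Lemma \ref{leib} gives
\eqref{cov} on the vectors $x\hat c$, and so on $\cD$. Finally, \eqref{impl} is
\eqref{int} with $\bL=0$.

(ii) By \eqref{int}, a solution must be given by
$\phi_t^{g,f}(B)=W_t(g)^\dagger BW_t(f)$. Lemma \ref{leib} gives
$\theta_t(Y)W_t(f)=W_t(f)Y$ for $Y\in\cB'$. Therefore
\[
W_t(g)^\dagger BW_t(f)Y=W_t(g)^\dagger\theta_t(Y)BW_t(f)=YW_t(g)^\dagger BW_t(f),
\]
and $\phi_t^{g,f}(B)\in\cB''=\cB$. These maps form a CP cocycle satisfying
\eqref{int}, and \eqref{bound} gives its type.

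The functionals $\la x,\cdot\,y\ra$, with $x\in\cD_b$ and $y\in\cD_c$, span a
dense subspace of $\cB_*$. This subspace is invariant under the predual
semigroup and lies in the domain of its generator, which sends
$\la x,\cdot\,y\ra$ to $\la x\hat b|\bg(\cdot)|y\hat c\ra$. It is therefore a
core. Taking the adjoint gives the description of the weak*-generator.

(iii) After rescaling, the two conditions say that $(\bK,0)$ is a maximal
passive pair with $\nl=0$. By Theorem \ref{gen}, such a pair satisfies
\eqref{bound} with $M=1$, so (ii) applies. In the other direction, if $M=1$ then
$W$ in (i) is a continuous contraction cocycle. By Theorem \ref{gen} its maximal
pair is the closure of the operator constructed in (i), and \eqref{cov} passes
to the closure.

(iv) We have $P_t^{0,0}(I)=(W_t^0)^\dagger W_t^0$. The two conditions on $K(0)$
say that $W^0$ is contractive and isometric, respectively.
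\end{proof}

We next allow a jump term and work in a prescribed representation. The solution
then need not be unique. Minimal solutions go back to Davies \cite{D}, and the
next theorem removes the common domain from the construction in \cite{B97} and
from the unitarity criterion in \cite{F}.

\begin{theorem}\label{min}
Let $\cB\subseteq\cB(\cH)$, and let $V$, $(\bK,\bL)$ and $T$ correspond as in
Theorem \ref{gen}. Suppose that $\bK$ is covariant and that
\[
\bL(Y\otimes I)=j'(Y)\bL,\qquad Y\in\Dom\delta,
\]
for a $\dagger$-homomorphism $j':\cB'\to(\cB\otimes I)'$. These assumptions hold
automatically if $\cB=\cB(\cH)$. Then $\phi_t(B)=V_t^\dagger(B\otimes I)V_t$ is
a contractive CP cocycle on $\cB$, and it is the minimal CP solution of
\eqref{eq}.

The cocycle $V$ is isometric if and only if $T$ is isometric and $\phi$ is
filtering. It is unitary if and only if this holds for both $T$ and $T^\dagger$.
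\end{theorem}

In the last assertion, the cocycle belonging to $T^\dagger$ is taken on
$\cB(\cH)$.

\begin{proof}
Put $W^c=Q^{0,c}$. By \eqref{pass}, $L(c)$ is $K(c)$-bounded. Let $y\in\cD_c$.
The operators $G_{b,c}$ all have domain $\cD_c$, so we may differentiate
$s\mapsto V_{t-s}(g^s,c)W_s^cy$ between the jumps of $g$. This gives
\[
V_t(g,c)y=W_t^cy+\int_0^tV_{t-s}(g^s,c)\,\la g(s)|L(c)W_s^cy\,\dd s .
\]
Splitting off the earliest quantum identifies $\cF_t(\nl)$ unitarily with
$\mathbb C\oplus\int_{[0,t)}^\oplus\nl\otimes\cF_{t-s}(\nl)\,\dd s$, and sends
$e(g)$ to $1\oplus(g(s)\otimes e(g^s))_s$. The last formula says that
$V_t(y\otimes e(c\chi_t))$ has the components
\[
W_t^cy\qquad\text{and}\qquad
s\mapsto(V_{t-s}\otimes I_\nl)\bigl(L(c)W_s^cy\otimes e(c\chi_{t-s})\bigr).
\]
The second function is bounded and weakly continuous, hence measurable. Taking
scalar products proves \eqref{int} for all $B\in\cB(\cH)$.

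The same decomposition identifies the iterates of \eqref{int}, started from $0$.
The $n$th iterate is the matrix element of $V_t^\dagger(B\otimes E_n)V_t$, where
$E_n$ projects onto fewer than $n$ quanta. So the iterates converge weakly* to
$P_t^{b,c}(B)$.

For $Y\in\Dom\delta$ and $y\in\cD_c$, Lemma \ref{leib} gives
\[
W_s^cYy=\theta_s(Y)W_s^cy,\qquad L(c)W_s^cYy=j'(\theta_s(Y))L(c)W_s^cy .
\]
By induction, for $B\in\cB$ every iterate commutes with every such $Y$, and so
lies in $\cB$. Thus $\phi$ is a cocycle on $\cB$.

Any other CP solution satisfies \eqref{int}. By induction its semigroups
dominate each iterate, in the sense that the difference is a CP kernel in
$(b,c)$. They therefore dominate $P^{b,c}$. Domination is preserved by
composition of CP kernels, which proves minimality.

Put $D_t^{b,c}=e^{t\la b,c\ra}I-P_t^{b,c}(I)$. This is a matrix element of the
positive contraction $I-V_t^\dagger V_t$. For $x\in\cD_b$ and $y\in\cD_c$,
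\begin{equation}\label{defect}
\lim_{t\to0}t^{-1}\la x,D_t^{b,c}y\ra
=\la x\otimes b,y\otimes c\ra-\la x\hat b|\bg(I)|y\hat c\ra .
\end{equation}
If $V$ is isometric, then $\phi$ is filtering, and \eqref{defect} gives equality
in \eqref{pass} on a core. Hence $T$ is isometric.

Conversely, suppose that $T$ is isometric and $D_t^{0,0}=0$. Then
$I-V_t^\dagger V_t$ annihilates $\cH\otimes\Omega$, so
\[
\|D_t^{c,c}\|\le\|e(c\chi_t)-\Omega\|^2=O(t).
\]
The right side of \eqref{defect} vanishes, and therefore $t^{-1}D_t^{c,c}\to0$
weakly*. So $I$ is an eigenvector of the weak*-generator of $P^{c,c}$ with
eigenvalue $\|c\|^2$, and $D_t^{c,c}=0$. Positivity gives $D_t^{b,c}=0$, and the
cocycle identity gives $V_t^\dagger V_t=I$.

Finally, $T^\dagger$ is again as in Theorem \ref{gen}(iii), since a contraction
and its adjoint have the same eigenvectors for $-1$. By \eqref{cay}, its pair
$(\tilde\bK,\tilde\bL)$ satisfies
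\[
\la\tilde u,\bL\eta\ra-\la\tilde x,\bK\eta\ra
=\la\tilde\bL\tilde\eta,u\ra-\la\tilde\bK\tilde\eta,x\ra .
\]
Hence $\tilde G_{c,b}\subseteq G_{b,c}^\dagger$, with equality because both are
generators. The cocycle of $T^\dagger$ is therefore $V_t^\dagger$, conjugated by
time reversal on $[0,t)$. The criterion for unitarity follows.
\end{proof}

It remains to ask what is true of an arbitrary CP cocycle in the prescribed
representation. Dynamical semigroups without Lindblad form were constructed by
Holevo; see \cite{SHW}. One could hope that these are the only obstruction, but
they are not.

\begin{theorem}\label{sharp}
\textup{(i)} There is a unital CP cocycle on $\cB(\ell^2)$, with $\nk=\mathbb C$,
whose vacuum semigroup is a minimal solution of a Lindblad equation, but which
solves \eqref{eq} on $\ell^2$ for no pair $(\bK,\bL)$ having $\cD_c\ne0$ for
some $c\ne0$.

\textup{(ii)} Every CP cocycle $\phi$ of type $(M,\omega,q)$ is a limit of CP
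cocycles $\phi^{(\tau)}$ with bounded germs of the form \eqref{Bel} in the
prescribed representation, in the sense that
\[
\|\rho\circ\phi_t^{(\tau)g,f}-\rho\circ\phi_t^{g,f}\|\to0\qquad(\tau\to0)
\]
for all $\rho\in\cB_*$ and all $t,g,f$. If $\phi$ is filtering, sub-filtering or
contractive, so are the $\phi^{(\tau)}$.
\end{theorem}

\begin{proof}
(i) Let $(a_n)_{n\ge0}$ be the standard basis. Let $P_t$ be the minimal
semigroup for $Ka_n=\frac12n^2a_n$ and $La_n=n\,a_{n-1}\otimes a_n$. It
multiplies the off-diagonal entry $B_{mn}$ by $e^{-t(m^2+n^2)/2}$. On the
diagonal it is the death chain which jumps from $n$ to $n-1$ at rate $n^2$, so
it is unital.

Since $\sum n^{-2}<\infty$, this chain can be started at infinity. Its law at
time $t>0$ is a diagonal normal state $\rho_t$, and
$\rho_s\circ P_t=\rho_{s+t}$. If $p_m$ projects onto the span of the $a_n$ with
$n\ge m$, then $\rho_t(p_m)\to1$ as $t\to0$.

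Realise $\cF_t$ as the $L^2$-space over finite subsets $\vartheta\subset[0,t)$.
Let $\phi_t(B)$ act as $P_t(B)$ when $\vartheta$ is empty, and as
$\rho_{t-\max\vartheta}(B)I$ otherwise. Thus each incoming quantum sends the
chain to infinity. The identities $\rho_s\circ P_t=\rho_{s+t}$ and $\phi_s(I)=I$
give the cocycle law, and
\[
P_t^{c,c}(B)=P_t(B)+\int_0^t|c|^2e^{|c|^2s}\rho_{t-s}(B)\,\dd s\;I .
\]

Suppose that \eqref{eq} holds, that $c\ne0$, and that $x\in\cD_c$ is a unit
vector. By \eqref{germ}, the derivative $\mu(B)$ of $\la x,P_t^{c,c}(B)x\ra$ at
$t=0$ is a normal functional of $B$. For $m\ne n$,
\[
\mu(|a_m\ra\la a_n|)=-\tfrac12(m^2+n^2)\bar x_mx_n .
\]
For fixed $m$ these numbers must be square-summable in $n$. Choosing $m$ with
$x_m\ne0$, we find that $n^2|x_n|^2\to0$.

On the other hand, the probability of passing from $n>m$ to below $m$ within
time $t$ is $O(t^2)$, uniformly in $n$. Hence, for $m\ge1$,
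\[
\mu(p_m)=|c|^2-m^2|x_m|^2\longrightarrow|c|^2\ne0 .
\]
This contradicts normality, since $p_m\downarrow0$.

(ii) By \eqref{type}, the form $\phi_t(B)$ is bounded by $M^2e^{\omega t}\|B\|$
for the norm $\|\psi\|_q=\|q^{N/2}\psi\|$. Compressing $\phi_\tau$ by the map
$\alpha\oplus c\mapsto\alpha\Omega+c\chi_\tau$ therefore gives a bounded normal
CP map $\Phi_\tau:\cB\to\cB\,\bar\otimes\,\cB(\hat\nk)$. The germ
$\bg_\tau=\tau^{-1}(\Phi_\tau-\bi)$ has the form \eqref{Bel}, by Stinespring's
theorem.

Let $\Phi_\tau^{b,c}$ be the matrix element of $\Phi_\tau$ between $1\oplus b$
and $1\oplus c$. The semigroups generated by $\bg_\tau$ are
$\mathbb E\,(\Phi_\tau^{b,c})^\nu$, where $\nu$ is a Poisson variable of mean
$t/\tau$. They form CP kernels, and so define a CP cocycle $\phi^{(\tau)}$.

By the cocycle identity, $(\Phi_\tau^{b,c})^n$ is the matrix element of
$\phi_{n\tau}$ between $(\Omega+b\chi_\tau)^{\otimes n}$ and
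$(\Omega+c\chi_\tau)^{\otimes n}$. Moreover,
\[
\|e(c\chi_{n\tau})-(\Omega+c\chi_\tau)^{\otimes n}\|_q^2
=e^{n\tau q\|c\|^2}-(1+\tau q\|c\|^2)^n .
\]
Thus $\|(\Phi_\tau^{b,c})^n-P_{n\tau}^{b,c}\|\to0$ as $\tau\to0$, uniformly for
bounded $n\tau$. Both maps have norm at most $M^2e^{Cn\tau}$, with $C$ depending
only on $b,c,\omega,q$. Now $\nu\tau\to t$ in probability, and
$\mathbb E\,e^{2C\nu\tau}$ stays bounded. So the predual semigroups converge
strongly, and so do their finite products.

The vacuum entry of $\bg_\tau(I)$ is $\tau^{-1}(P_\tau^{0,0}(I)-I)$, which gives
the two filtering normalisations. If $\phi$ is contractive, then
$\bg_\tau(I)\le0\oplus I$, and $\phi^{(\tau)}$ has type $(1,0,1)$ by the
argument following \eqref{type}.
\end{proof}

\end{document}
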